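# A short proof of local well-posedness for the Abels–Liu model of plaque growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels and Liu proved local existence and uniqueness of strong solutions for a viscous fluid enclosed by a growing viscoelastic solid, coupled to the cell concentrations that drive the growth. We give a shorter proof. The stress-free outer boundary is handled by cutting a Hilbert space solution into two pieces. The fixed point argument runs on one fixed time interval, and one Banach algebra controls all nonlinear terms.

## 1. The theorem and what is new

### The system

Let $n\ge2$. Let $\Omega$, $\Omega_f\Subset\Omega$ and $\Omega_s=\Omega\setminus\overline{\Omega_f}$ be bounded domains in $\mathbb R^n$, with $\Gamma=\partial\Omega_f$ and $\Sigma=\partial\Omega$ of class $C^3$. Put $\dot\Omega=\Omega_f\cup\Omega_s$. The index $j\in\{f,s\}$ denotes restriction to a phase, or the trace from that phase.

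The unit normal $\mathbf n$ points out of $\Omega_f$ on $\Gamma$ and out of $\Omega$ on $\Sigma$. We write $[\![u]\!]=u_s-u_f$ on $\Gamma$ and $[\![u]\!]=-u_s$ on $\Sigma$, so that jumps are defined on all of $\partial\Omega_s=\Gamma\cup\Sigma$.

The coefficients $\rho,\nu,D$ are positive constants in each phase, and $\mu>0$. The rates $\beta$ and $\kappa=\gamma\beta/\rho_s$ are positive constants in $\Omega_s$ and are set to zero in $\Omega_f$. The permeability $\zeta$ is a positive constant on $\Gamma$ and is set to zero on $\Sigma$.

The unknowns are the velocity $v$, the pressure $\pi$, the concentrations $c$ and $c^*$, and the growth factor $g$. With $(\nabla v)_{ik}=\partial_kv_i$ and $e(v)=\nabla v+\nabla v^\top$, put

$$F=I+\int_0^t\nabla v\,dt',\qquad J=\det F,\qquad P=\sigma F^{-\top},\qquad Q=DF^{-1}F^{-\top}\nabla c,$$

$$\sigma_f=-\pi I+\nu_f(F^{-1}\nabla v+\nabla v^\top F^{-\top}),\qquad \sigma_s=-\pi I+\mu(g^{-2}FF^\top-I)+\nu_se(v)F^\top .$$

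The Lagrangian system of [1] is

$$
\begin{aligned}
&\rho\,\partial_tv=J^{-1}\operatorname{div}(JP),\qquad F^{-\top}:\nabla v=\kappa c&&\text{in }\dot\Omega,\\
&\partial_tc=J^{-1}\operatorname{div}(JQ)-\beta c-\kappa c^2&&\text{in }\dot\Omega,\\
&\partial_tc^*=\beta c-\kappa cc^*,\qquad \partial_tg=\kappa cg/n&&\text{in }\Omega_s,\\
&[\![v]\!]=0\ \text{ on }\Gamma,\qquad [\![P]\!]\mathbf n=0&&\text{on }\partial\Omega_s,\\
&Q_j\cdot\mathbf n=\zeta[\![c]\!]&&\text{on }\partial\Omega_j,\\
&(v,c,c^*,g)|_{t=0}=(v^0,c^0,0,1).
\end{aligned}\tag{1}
$$

In the fluid the constraint forces $J=1$.

Fix $q>n+2$ and put $\theta=\frac12-\frac1{2q}$. We use the same symbols for scalar, vector and matrix valued spaces:

$$\mathbb E_T=W^1_q(0,T;L^q(\Omega))\cap L^q(0,T;W^2_q(\dot\Omega)),\qquad \mathbb G_T=L^q(0,T;W^1_q(\dot\Omega)),$$

$$\mathbb H_T(\partial G)=W^\theta_q(0,T;L^q(\partial G))\cap L^q(0,T;W_q^{1-1/q}(\partial G)).$$

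**Theorem.** *Let $v^0,c^0\in W_q^{2-2/q}(\dot\Omega)$ satisfy*

$$
\begin{gathered}
\operatorname{div}v^0=\kappa c^0\ \text{ in }\dot\Omega,\qquad [\![v^0]\!]=0\ \text{ on }\Gamma,\\
([\![\nu e(v^0)]\!]\mathbf n)_{\rm tan}=0\ \text{ on }\partial\Omega_s,\qquad D_j\partial_{\mathbf n}c^0_j=\zeta[\![c^0]\!]\ \text{ on }\partial\Omega_j .
\end{gathered}\tag{2}
$$

*There is $T>0$, depending on $(v^0,c^0)$ only through a bound for their norms, such that (1) has exactly one solution with*

$$v,c\in\mathbb E_T,\qquad \pi\in\mathbb G_T,\qquad [\![\pi]\!]\in\mathbb H_T(\partial\Omega_s),\qquad c^*,g\in W^1_q(0,T;W^1_q(\Omega_s)).$$

*If $c^0\ge0$, then $c\ge0$, $c^*\ge0$ and $g\ge1$. If also $c^0\not\equiv0$, then $c^*>0$ on $(0,T]\times\Omega_s$.*

This is Theorem 2.1 of [1], with three necessary corrections to the statement in the arXiv version.

- The first condition in (2) is printed there as $\operatorname{div}v^0=0$. Evaluating (1) at $t=0$ shows that all of (2) is necessary. For example, $v^0=0$, $c^0=1$ admits no solution. Our statement covers every datum for which a solution in this class can exist.
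- The inequality $c^*>0$ requires $t>0$ and $c^0\not\equiv0$. If $c^0=0$, then $c=c^*=0$.
- The $W^1_q$ regularity of $\pi$ holds in each phase, since $\pi$ may jump across $\Gamma$.

### Earlier work

The model goes back to Yang, Jäger, Neuss-Radu and Richter [15]. The only proof of the theorem known to us is that of Abels and Liu [1]. They treat a cylindrical geometry in [2] and a quasi-stationary solid in [3].

Their proof quotes maximal regularity for three linear problems: the Neumann heat equation, the one-phase Stokes system with prescribed traction, and the two-phase Stokes system with a no-slip outer wall. We quote the same three results, but only for zero initial data and, for the Stokes systems, zero divergence.

The two-phase problem with a stress-free outer boundary is solved in [1] by a parametrix. Maryani and Saito [12] treat it by $\mathcal R$-bounded resolvent families. We use neither result, and no lemma of [1].

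### What is new

1. **The outer boundary.** We first solve the linear problem in $L^2$, then cut the solution in two to read off its regularity. This removes the auxiliary parabolic and density-weighted elliptic transmission problems, the fractional time regularity of the bulk pressure, and the Neumann series used in [1].
2. **A fixed time interval.** We work on $(0,1)$ and switch off the integral defining $F$ shortly after time $T$. No linear estimate, embedding or extension operator has to be uniform as $T\to0$.
3. **One nonlinear estimate.** Both $g$ and $c^*$ are explicit functions of $J$. After eliminating them, the system is affine in $(v,\pi/J,c)$ for given $F$. One product lemma replaces the separate estimates of nine nonlinear terms.

The individual devices are classical. They are the Piola identity as used in Solonnikov's Lagrangian method (see [14]), Bogovskii's correction of cut-offs, Stampacchia's truncation, and Angenent's time-scaling trick [5]. Using $L^2$ theory to control localized $L^q$ estimates is in the spirit of Farwig, Kozono and Sohr [8].

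## 2. Quoted results

From now on, spaces without the index $T$ are taken over $(0,1)$. A subscript $0$ on such a space means vanishing at $t=0$. This makes sense in $\mathbb H$ because $\theta q>1$. Put $S(u,p)=-pI+\nu e(u)$, and let $G$ be a bounded $C^3$ domain.

**(T) Traces** [11, §§II.3, IV.9]. The space $W^{2,1}_q((0,1)\times G)$ embeds in the parabolic Hölder space of order $1+\alpha$ in $x$ and $(1+\alpha)/2$ in $t$, for some $\alpha>0$. The boundary traces of $u$ and $\nabla u$ depend boundedly on $u$ in $\mathbb H(\partial G)$. Every $u^0\in W_q^{2-2/q}(G)$ is the initial value of some $u\in W^{2,1}_q$ with $\|u\|\le C\|u^0\|$. If $u^0$ vanishes on $\partial G$, then $u$ can be chosen to vanish there.

**(H) Heat equation** [13, Theorem 6.3.2]. For a constant $D>0$, the map $u\mapsto(\partial_tu-D\Delta u,\partial_{\mathbf n}u)$ is an isomorphism from $\{u\in W^{2,1}_q:u(0)=0\}$ onto $L^q\times\mathbb H_0(\partial G)$.

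**(S) Stokes system.** For $f\in L^q((0,1)\times\Omega)$ and $h\in\mathbb H_0$, the problem
$$\rho\,\partial_tu-\operatorname{div}S(u,p)=f,\qquad \operatorname{div}u=0,\qquad u(0)=0$$
has a solution in each of the following settings.

- **(S1)** The coefficients are constant on all of $\Omega$, and $S(u,p)\mathbf n=h$ on $\Sigma$. Here $u\in W_q^{2,1}((0,1)\times\Omega)$ and $p\in L^q(0,1;W^1_q(\Omega))$ [4, Theorem 1.1].
- **(S2)** The equations hold in $\dot\Omega$, with $[\![u]\!]=0$ and $[\![S(u,p)]\!]\mathbf n=h$ on $\Gamma$, and $u=0$ on $\Sigma$. Here $(u,p)\in\mathbb E\times\mathbb G$ [13, Theorem 8.1.4].

The results in [13] are stated on the half-line for $\partial_t+\omega$. Extending the data and multiplying by $e^{-\omega t}$ gives the forms above.

**(D) De Simon's theorem** [7]. Let $A\ge0$ be self-adjoint in a Hilbert space $H$, and let $f\in L^q(0,1;H)$. Then $u'+Au=f$, $u(0)=0$ has a solution in $W^1_q(0,1;H)\cap L^q(0,1;D(A))$.

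**(B) Bogovskii's operator** [9, §III.3]. On functions of mean zero in $\Omega_s$, the divergence has a linear right inverse $\operatorname{Bog}$. It is bounded from $L^r$ to $W^1_{r,0}$ and from $W^1_{r,0}$ to $W^2_{r,0}$, for $1<r<\infty$.

**(M) Strong maximum principle**, a consequence of Harnack's inequality [6]. Let $u\ge0$ be a continuous weak solution of $\partial_tu=\operatorname{div}(a\nabla u)+b\cdot\nabla u+b_0u$ in $(0,T)\times G$. Assume that the coefficients are bounded and $a$ is uniformly elliptic. If $u(t_0,x_0)=0$ at an interior point, then $u=0$ on $(0,t_0]\times G$.

We also use Korn's inequality, the usual Sobolev trace theorems, and textbook estimates for the Laplace and heat equations.

## 3. The linear problem

Put $\mathbb V=\{u\in\mathbb E:[\![u]\!]=0\text{ on }\Gamma\}$ and $\mathbb D=\mathbb G\cap W^1_q(0,1;W_q^{-1}(\Omega))$.

**Proposition 1.** *For $f\in L^q$, $d\in\mathbb D_0$ and $h\in\mathbb H_0(\partial\Omega_s)$, there is a unique $(u,p)\in\mathbb V_0\times\mathbb G$ with*
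$$\rho\,\partial_tu-\operatorname{div}S(u,p)=f,\quad \operatorname{div}u=d\ \text{ in }\dot\Omega,\qquad [\![S(u,p)]\!]\mathbf n=h\ \text{ on }\partial\Omega_s.$$
*Moreover, $[\![p]\!]\in\mathbb H_0$. If the data vanish on $(0,\tau)$, so does $(u,p)$.*

*Proof.* The claim about $[\![p]\!]$ follows from the normal component of the boundary condition and (T). When $h=0$, the momentum equation and the boundary condition together are equivalent to

$$\int_\Omega\rho\,\partial_tu\cdot\phi+S(u,p):\nabla\phi=\int_\Omega f\cdot\phi\qquad\text{for all }\phi\in H^1(\Omega)\text{ and a.e. }t.\tag{3}$$

If the data vanish on $(0,\tau)$, taking $\phi=u$ gives $u=0$ there. Then $p=0$ there too, because $\operatorname{div}:H^1(\Omega)\to L^2(\Omega)$ is onto. It remains to prove existence.

*Step 1: reduction to $d=0$.* Let $\Delta^{-1}$ be the inverse Dirichlet Laplacian of $\Omega$. It maps $W^{-1}_q(\Omega)$ to $W^1_q(\Omega)$ and $W^1_q(\Omega)$ to $W^3_q(\Omega)$.

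It also maps $W^1_q(\dot\Omega)$ boundedly to $W^3_q(\dot\Omega)\cap W^2_q(\Omega)$. To see this, use the trace theorem [10, Theorem 1.5.1.2] to choose $\psi\in W^3_q(\Omega_f)$ with
$$\psi=\partial_{\mathbf n}\psi=0,\qquad \partial_{\mathbf n}^2\psi=d_f-d_s\qquad\text{on }\Gamma,$$
and extend it by zero. Then $\psi\in W^2_q(\Omega)$, and $d-\Delta\psi$ has no jump on $\Gamma$. Hence $\Delta^{-1}d-\psi\in W^3_q(\Omega)$.

Thus $\nabla\Delta^{-1}d\in\mathbb V_0$ for $d\in\mathbb D_0$. Subtracting this field removes $d$ and changes $f,h$ within their spaces.

*Step 2: reduction to $h=0$.* Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{\Omega_f}$. Let $V=\{u\in H^1(\Omega):\operatorname{div}u=0\}$. For $u\in V$, the function $\nabla\chi\cdot u$ has compact support in $\Omega_s$ and mean zero. Define
$$Ku=\chi u-\operatorname{Bog}(\nabla\chi\cdot u)\in V\cap H^1_0(\Omega),$$
where the correction is extended by zero.

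Let $(u_1,p_1)$ solve (S1) with the solid coefficients and data $(0,-h|_\Sigma)$. Let $(u_2,p_2)$ solve (S2) with data $(0,h|_\Gamma)$. By (B), the corrections and their gradients vanish on $\partial\Omega_s$. So
$$\big(u_1-Ku_1+Ku_2,\ (1-\chi)p_1+\chi p_2\big)\in\mathbb V_0\times\mathbb G$$
is divergence free and has traction jump $h$. Subtracting it leaves only a force $f\in L^q$.

*Step 3: a Hilbert space solution.* Let $H$ be the closure of $V$ in $L^2(\Omega;\rho\,dx)$. By Korn's inequality, the form $\frac12\int\nu\,e(u):e(\phi)$ on $V$ is closed. Apply (D) to its operator, with the projection of $f/\rho$ onto $H$ as right side. We obtain
$$u\in W^1_q(0,1;L^2)\cap L^q(0,1;V),\qquad u(0)=0,$$
satisfying (3) for $\phi\in V$. Since $V$ is the kernel of the surjection $\operatorname{div}:H^1\to L^2$, there is $p\in L^q(0,1;L^2)$ such that (3) holds for all $\phi$.

*Step 4: regularity near $\operatorname{supp}\nabla\chi$.* Let $U\Subset\Omega_s$ be an open neighbourhood of this set. In $\Omega_s$ we have $\rho_s\partial_tu-\nu_s\Delta u=f-\nabla p$, hence $\Delta p=\operatorname{div}f$. The interior estimate
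$$\|p\|_{W^1_q(U)}\le C(\|f\|_{L^q(\Omega_s)}+\|p\|_{L^2(\Omega_s)})$$
gives $p\in L^q(0,1;W^1_q(U))$.

Subtract from $u$ the $W^{2,1}_q$ solution of the heat equation on $\mathbb R^n$ with source $1_U(f-\nabla p)$ and zero initial value. The remainder, extended by zero to $t<0$, is a square integrable solution of the homogeneous heat equation in $(-1,1)\times U$. Its derivatives are therefore bounded on $(0,1)\times U'$ for every $U'\Subset U$. Hence $u\in W^{2,1}_q((0,1)\times U')$.

*Step 5: cutting in two.* Put $b=\operatorname{Bog}(\nabla\chi\cdot u)$ and
$$k=S(u,p)\nabla\chi+\nu_s\operatorname{div}(u\otimes\nabla\chi+\nabla\chi\otimes u)+\rho_s\partial_tb-\nu_s\operatorname{div}e(b).$$
Step 4 and (B) give $k\in L^q$. Testing (3) with $\chi\phi$ shows that $(Ku,\chi p)$ satisfies (3) with force $\chi f-k$. Consequently $(u-Ku,(1-\chi)p)$ satisfies (3) with force $(1-\chi)f+k$. This second pair vanishes in $\Omega_f$, so for it we may replace $\rho,\nu$ by $\rho_s,\nu_s$ everywhere.

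Solve (S2) with the first force and (S1) with the second, both with $h=0$. In each case subtract the two weak formulations and test with the difference of the velocities. This is allowed in the first case because $Ku\in H^1_0(\Omega)$. The energy identity shows that $Ku$ and $u-Ku$ equal the two strong velocities. Thus $u\in\mathbb V_0$. The equation now gives $\nabla p\in L^q$ in each phase, and (3) gives the boundary condition. ∎

The next lemma serves both the linear and the nonlinear problem.

**Lemma 2.** *Let $F\in C([0,\tau];W^1_q(\dot\Omega))$, with $\partial_tF$ bounded and $\inf\det F>0$. Define $J,Q$ from $F,c$ as in Section 1. Suppose that $c\in\mathbb E_\tau$ satisfies*
$$\partial_t(Jc)-\operatorname{div}(JQ)+\beta Jc=0\ \text{ in }\dot\Omega,\qquad Q_j\cdot\mathbf n=\zeta[\![c]\!]\ \text{ on }\partial\Omega_j.\tag{4}$$
*If $c(0)\ge0$, then $c\ge0$. If $c(0)=0$, then $c=0$.*

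*Proof.* Multiply by $m=\min(c,0)$ and integrate:

$$
\begin{aligned}
\frac12\frac d{dt}\int_\Omega Jm^2&+\int_{\dot\Omega}JD|F^{-\top}\nabla m|^2+\int_\Omega\big(\tfrac12\partial_tJ+\beta J\big)m^2\\
&=\zeta\int_\Gamma(c_s-c_f)(J_fm_f-J_sm_s)\le\zeta\int_\Gamma(J_f+J_s)m_fm_s .
\end{aligned}
$$

By the trace inequality, the last term is at most $\epsilon\|\nabla m\|_{L^2(\dot\Omega)}^2+C_\epsilon\|m\|_{L^2}^2$. Gronwall's lemma gives $m=0$. For the second claim, apply the first to $c$ and $-c$. ∎

Define the Banach spaces
$$\mathbb Y=\{w=(v,p,c)\in\mathbb V\times\mathbb G\times\mathbb E:\ [\![p]\!]\in\mathbb H(\partial\Omega_s)\},$$
$$\mathbb Z=L^q\times\mathbb D\times\mathbb H(\partial\Omega_s)\times L^q\times\prod_j\mathbb H(\partial\Omega_j),$$
where the norm of $\mathbb Y$ includes $\|[\![p]\!]\|_{\mathbb H}$. Define the bounded operator $L:\mathbb Y\to\mathbb Z$ by
$$Lw=\Big(\rho\partial_tv-\operatorname{div}S(v,p),\ \operatorname{div}v-\kappa c,\ [\![S(v,p)]\!]\mathbf n,\ \partial_tc-D\Delta c+\beta c,\ \big(D_j\partial_{\mathbf n}c_j-\zeta[\![c]\!]\big)_j\Big).$$
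Let $\mathbb Z_0$ consist of the elements whose $\mathbb D$ and $\mathbb H$ components vanish at $t=0$. Let
$$\mathbb Y_0=\{w\in\mathbb Y:\ v(0)=0,\ c(0)=0,\ Lw\in\mathbb Z_0\}.$$

**Corollary 3.**

(a) *$L:\mathbb Y_0\to\mathbb Z_0$ has a bounded inverse $L^{-1}$. If $w\in\mathbb Y_0$ and $Lw=0$ on $(0,\tau)$, then $w=0$ on $(0,\tau)$.*

(b) *Under (2), there is $w^0\in\mathbb Y$ with initial values $v^0,c^0$, with $Lw^0=0$, and with $\|w^0\|\le C_0\|(v^0,c^0)\|$.*

*Proof.* (a) The last two components of $L$ involve only $c$. Without the terms $\beta c$ and $\zeta[\![c]\!]$, they define an isomorphism by (H).

These two terms are compact. Indeed, by (T) and Arzelà–Ascoli, $\mathbb E$ embeds compactly in $C^{1/2}([0,1];C(\overline{\Omega_j}))\cap C([0,1];C^1(\overline{\Omega_j}))$ in each phase. Traces of such functions lie in $\mathbb H$ because $\theta<1/2$.

So the operator for $c$ is Fredholm of index zero. It is injective by Lemma 2 with $F=I$, hence invertible. Having found $c$, note that $\kappa c\in\mathbb D_0$ and find $(v,p)$ by Proposition 1. The same two results give the assertion about $(0,\tau)$.

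(b) Use (T) to lift $c^0$ to $\bar c\in\mathbb E$. Extend $v^0_s$ to $\tilde v\in W_q^{2-2/q}(\Omega)$ and lift it on $\Omega$. Lift $v^0_f-\tilde v$ on $\Omega_f$ with zero boundary values, and extend by zero. The sum of these two lifts is a field $\bar v\in\mathbb V$ with $\bar v(0)=v^0$.

Extend $\mathbf n$ to a $C^2$ field and put $\bar p=\nu\,\mathbf n\cdot e(\bar v)\mathbf n$. Then $\bar w=(\bar v,\bar p,\bar c)\in\mathbb Y$, and (2) gives $L\bar w\in\mathbb Z_0$. Take $w^0=\bar w-L^{-1}L\bar w$. ∎

## 4. The nonlinear terms

### Eliminating $g$ and $c^*$

Write $\operatorname{cof}F=JF^{-\top}$. Since $\partial_tJ=\operatorname{cof}F:\nabla v$, the constraint in (1) says that $\partial_tJ=\kappa cJ$. Given this, the two ordinary differential equations are solved explicitly:

$$J=\exp\Big(\kappa\int_0^tc\,dt'\Big),\qquad g=J_s^{1/n},\qquad c^*=\frac\beta\kappa\Big(1-\frac1{J_s}\Big).\tag{5}$$

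The equation for $c$ becomes (4). In terms of $p=\pi/J$, the stress is
$$P=-p\operatorname{cof}F+\mathcal V(F)\nabla v+\mathcal E(F).$$
In each phase, the tensors $\mathcal V$ and $\mathcal E$ are smooth functions on $\{\det F>0\}$. They satisfy $\mathcal V(I)\nabla v=\nu e(v)$ and $\mathcal E(I)=0$.

We now treat $F=I+B$ as a coefficient independent of $w=(v,p,c)$, and set

$$
\begin{aligned}
\Phi(B,w)=\Big(&\rho J\partial_tv-\operatorname{div}(JP),\ \ \operatorname{cof}F:\nabla v-\kappa Jc,\ \ [\![P]\!]\mathbf n,\\
&\partial_t(Jc)-\operatorname{div}(JQ)+\beta Jc,\ \ \big(Q_j\cdot\mathbf n-\zeta[\![c]\!]\big)_j\Big).
\end{aligned}
$$

This expression is affine in $w$, and $\Phi(0,w)=Lw$. For $v$ continuous across $\Gamma$, system (1) is equivalent to (5) together with

$$\Phi(B,w)=0,\qquad B=\int_0^t\nabla v\,dt',\qquad (v,c)(0)=(v^0,c^0).\tag{6}$$

### The coefficient algebra

Put
$$\mathbb A=C^{1/2}([0,1];W^1_q(\dot\Omega))\cap W^1_q(0,1;L^q(\Omega)),\qquad \|a\|_{\mathbb A}=\|a\|_{C^{1/2}(W^1_q)}+\|\partial_ta\|_{L^q}.$$

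**Lemma 4.**

(a) *Multiplication is bounded from $\mathbb A\times X$ to $X$ for $X=\mathbb A,L^q,\mathbb G,\mathbb H$, using one-sided traces for $\mathbb H$. It is also bounded from $\mathbb A\times\mathbb E$ to $W^1_q(0,1;L^q)$.*

(b) *Let $\Psi$ be smooth near a compact set of matrices. Then $F\mapsto\Psi(F)\in\mathbb A$ is Lipschitz on every bounded set of functions $F\in\mathbb A$ with values in that compact set.*

*Proof.* (a) Since $q>n$, the space $W^1_q(\dot\Omega)$ and its trace spaces are algebras of bounded functions. Also $\mathbb E\subset L^\infty$. The product rule therefore gives everything except the time seminorm in $\mathbb H$. For that, use
$$\|(ah)(t)-(ah)(t')\|_{L^q}\le C\|a\|_{\mathbb A}\big(\|h(t)-h(t')\|_{L^q}+|t-t'|^{1/2}\|h(t')\|_{L^q}\big)$$
and the integrability of $|t-t'|^{q/2-1-\theta q}=|t-t'|^{-1/2}$.

(b) We may assume $\Psi\in C_c^\infty$. By the chain rule, composition with such a function is bounded on bounded subsets of $W^1_q$. The identity
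$$\Psi(F)-\Psi(F')=\int_0^1\Psi'\big(F'+\xi(F-F')\big)\,d\xi\;(F-F')$$
and the algebra property make it Lipschitz on those sets. Together with the chain rule in $t$, this shows that composition is bounded on bounded subsets of $\mathbb A$. Apply this to $\Psi'$ and use the same identity in the algebra $\mathbb A$. ∎

Suppose that $F\in\mathbb A$ and that each $F(t)$ is the gradient of a Lipschitz map on all of $\Omega$. By mollification, Piola's identity $\operatorname{div}\operatorname{cof}F=0$ holds in $\mathcal D'(\Omega)$. In particular $[\![\operatorname{cof}F]\!]\mathbf n=0$ on $\Gamma$. For $v\in\mathbb V$ and $p\in\mathbb G$, it follows that

$$\operatorname{cof}F:\nabla v=\operatorname{div}\big((\operatorname{cof}F)^\top v\big)\ \text{ in }\mathcal D'(\Omega),\qquad [\![p\operatorname{cof}F]\!]\mathbf n=[\![p]\!](\operatorname{cof}F_s)\mathbf n\ \text{ on }\partial\Omega_s.\tag{7}$$

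These identities are the reason for using $\operatorname{cof}F$ and $\pi/J$. The first has no interface term, and the second involves only the jump of $p$.

Fix $r>0$ such that $\|B\|_{\mathbb A}\le r$ implies $|B|\le1/2$ pointwise. Call $B$ *admissible* if $\|B\|_{\mathbb A}\le r$, $B(0)=0$, and each $B(t)$ is the gradient of a Lipschitz map on $\Omega$. For $\eta\in L^\infty(0,1)$, define
$$N(B,w)=Lw-\Phi(B,w),\qquad (M_\eta w)(t)=\int_0^t\eta\,\nabla v\,dt'.$$

**Lemma 5.** *For admissible $B,B'$ and $w,w'\in\mathbb Y$, we have $N(B,w)\in\mathbb Z_0$ and*

$$\big\|L^{-1}\big(N(B,w)-N(B',w')\big)\big\|\le C_1\Big(\|B\|_{\mathbb A}\|w-w'\|+(1+\|w'\|)\|B-B'\|_{\mathbb A}\Big).\tag{8}$$

*If $\eta$ vanishes outside an interval of length $\delta\le1$, then*

$$\|M_\eta w\|_{\mathbb A}\le C_2\,\delta^{1/q}\|\eta\|_\infty\|w\|.\tag{9}$$

*In particular, $M_\eta w$ is admissible whenever the right side is at most $r$.*

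*Proof.* In $\Phi$, the matrix $F$ enters only through coefficients $\Psi(F)$. Each multiplies either $1$ or a quantity linear in $w$. Lemma 4(a) bounds all these products:

- $J\partial_tv$ in $L^q$;
- $JP$, $JQ$, $\operatorname{cof}F:\nabla v$ and $Jc$ in $\mathbb G$;
- $Jc$ and $(\operatorname{cof}F)^\top v$ in $W^1_q(0,1;L^q)$, which by (7) completes the bound in $\mathbb D$;
- the boundary terms in $\mathbb H$, by (T) and (7).

In $N$, each coefficient is replaced by $\Psi(I)-\Psi(I+B)$. This vanishes at $t=0$, vanishes for $B=0$, and is Lipschitz in $B$ by Lemma 4(b). This proves $N(B,w)\in\mathbb Z_0$ and (8).

For (9), let $\|\eta\|_\infty=1$. By (T), $\nabla v$ is bounded, so $\|\eta\nabla v\|_{L^q}\le C\delta^{1/q}\|w\|$. By Hölder's inequality,
$$\|M_\eta w(t)-M_\eta w(t')\|_{W^1_q}\le C\min(|t-t'|,\delta)^{1-1/q}\|w\|\le C|t-t'|^{1/2}\delta^{1/2-1/q}\|w\|.$$
Since $q>4$, this gives (9). Finally, $M_\eta w(t)$ is the gradient of the Lipschitz map $\int_0^t\eta v\,dt'$. ∎

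## 5. Proof of the theorem

### Existence

Fix $R>4C_0\|(v^0,c^0)\|$. Choose $T\le1/2$ so small that $\varepsilon=C_2(2T)^{1/q}$ satisfies
$$\varepsilon R\le r/2,\qquad C_1\varepsilon(1+2R)\le1/2.$$
Let $\eta:[0,1]\to[0,1]$ be Lipschitz, equal to $1$ on $[0,T]$ and to $0$ on $[2T,1]$. On the ball $\|w\|\le R$ of $\mathbb Y$, define
$$\mathcal T w=w^0+L^{-1}N(M_\eta w,w).$$
By (8) and (9), $\mathcal T$ has Lipschitz constant at most $1/2$. Also $\|\mathcal T0\|=\|w^0\|\le R/4$. So $\mathcal T$ maps the ball into itself and has a fixed point $w$, with $\|w\|\le R/2$.

Put $B=M_\eta w$. Then $\Phi(B,w)=0$ on $(0,1)$, and (6) holds on $(0,T)$. Define $\pi=Jp\in\mathbb G_T$, and define $g,c^*$ by (5). They belong to the Banach algebra $W^1_q(0,T;W^1_q(\Omega_s))$, because $\int_0^tc\,dt'$ does. This solves (1).

### The pressure jump

We know that $[\![p]\!]\in\mathbb H$, and must show the same for $[\![Jp]\!]$. For $\frac12\le\lambda<1$, put $w_\lambda(t)=w(\lambda t)$, and define $B_\lambda,J_\lambda$ in the same way. Then $\|w_\lambda\|\le\lambda^{-1/q}\|w\|\le R$, and $B_\lambda$ is admissible. Rescaling the equations gives
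$$\Phi(B_\lambda,w_\lambda)=(1-\lambda^{-1})\big(\rho J_\lambda\partial_tv_\lambda,\,0,\,0,\,\partial_t(J_\lambda c_\lambda),\,0\big),$$
which is $O(1-\lambda)$ in $\mathbb Z_0$.

Moreover, $B_\lambda=M_{\eta_\lambda}w_\lambda$ with $\eta_\lambda(t)=\lambda\eta(\lambda t)$, and $\|\eta_\lambda-\eta\|_\infty=O(1-\lambda)$. Since $w_\lambda$ has the initial values $v^0,c^0$, Corollary 3 and Lemma 5 give
$$w_\lambda=w^0+L^{-1}\big(N(B_\lambda,w_\lambda)+\Phi(B_\lambda,w_\lambda)\big)=\mathcal Tw_\lambda+O(1-\lambda).$$
As $\mathcal T$ is a contraction, $\|w_\lambda-w\|=O(1-\lambda)$.

The quotients $(p-p_\lambda)/(1-\lambda)$ are thus bounded in the reflexive space $\mathbb G$. They converge in distributions to $t\partial_tp$, so $t\partial_tp\in\mathbb G$. Now
$$\partial_t\big((J-1)p\big)=(\partial_tJ)\,p+\frac{J-1}{t}\,t\partial_tp,$$
and both $\partial_tJ$ and $(J-1)/t$ are bounded up to the boundary of each phase. Hence the one-sided traces of $(J-1)p\in\mathbb G$ belong to $W^1_q(0,1;L^q(\partial\Omega_j))$, and therefore to $\mathbb H$. It follows that
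$$[\![\pi]\!]=[\![p]\!]+[\![(J-1)p]\!]\in\mathbb H_T.$$

### Uniqueness

Consider a second solution on $(0,T)$, of any size, and mark it with primes. Its deformation gradient $F'$ belongs to $\mathbb A$ over $(0,T)$, and $\inf J'>0$ by (5). For $p'=\pi'/J'\in\mathbb G_T$, the traction condition and (7) give
$$[\![p']\!]=\mathbf n\cdot(\operatorname{cof}F'_s)^{-1}[\![\mathcal V(F')\nabla v'+\mathcal E(F')]\!]\mathbf n,$$
which lies in $\mathbb H_T$ by Lemma 4. Repeated even reflection in time therefore extends $(v',p',c')$ to some $w'\in\mathbb Y$.

Let $t_0\in[0,T]$ be maximal with $w'=w$ on $(0,t_0)$. Suppose $t_0<T$, and let $\tau=t_0+\delta\le T$ with $\delta>0$. Consider the nonempty set
$$\mathcal X=\{z\in\mathbb Y:\ z=w'-w\text{ on }(0,\tau),\ \|z\|\le\|w'-w\|\}.$$
For $z\in\mathcal X$, put $B'=B+M_{1_{(t_0,\tau)}}z$. Then $I+B'=F'$ on $(0,\tau)$. By (9) and $\|B\|_{\mathbb A}\le r/2$, the matrix $B'$ is admissible for small $\delta$, uniformly in $z$. Define
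$$\tilde z=L^{-1}\big(N(B',w+z)-N(B,w)\big).$$

On $(0,\tau)$ we have $L\tilde z=L(w'-w)$. In particular $w'-w\in\mathbb Y_0$, and Corollary 3(a) gives $\tilde z=w'-w$ on $(0,\tau)$. By (8) and (9),
$$\|\tilde z\|\le\big(\tfrac12+C\delta^{1/q}\big)\|z\|,$$
with $C$ independent of $z$ and $\delta$. Fix $\delta$ so that this factor is at most $3/4$. Then $\tilde z\in\mathcal X$, and iteration produces elements of $\mathcal X$ tending to zero. So $w'=w$ on $(0,\tau)$, contradicting the choice of $t_0$.

Thus $w'=w$ on $(0,T)$. The remaining unknowns are determined by (5) and $\pi=Jp$.

### Signs

Let $c^0\ge0$. Lemma 2 gives $c\ge0$, and then (5) gives $g\ge1$ and $c^*\ge0$.

Suppose that $c^*(t_1,x_0)=0$ for some $t_1\in(0,T]$ and $x_0\in\Omega_s$. By (5), $c(t,x_0)=0$ for all $t\le t_1$. In $\Omega_s$,
$$\partial_tc=\operatorname{div}Q+Q\cdot\nabla\log J-(\beta+\kappa c)c.$$
The coefficients are bounded, because $\nabla\log J=\kappa\int_0^t\nabla c\,dt'$. By (M), $c_s=0$ for $t<t_1$.

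The interface conditions then give $c_f=0$ and $Q_f\cdot\mathbf n=0$ on $\Gamma$ for $t<t_1$. So $c$ is a continuous nonnegative weak solution of
$$\partial_tc=\operatorname{div}(DF^{-1}F^{-\top}\nabla c)$$
in all of $(0,t_1)\times\Omega$, and it vanishes in $\Omega_s$. A second application of (M) gives $c=0$ for $t<t_1$, hence $c^0=0$. This proves strict positivity when $c^0\not\equiv0$, and completes the proof. ∎
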